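\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\bm{\mathcal{S}}}
\newcommand{\Sform}{\mathcal{S}^{\mathrm{form}}}
\newcommand{\Ssd}{\mathcal{S}_{\Sigma,\Diamond}}
\newcommand{\Sc}{\Sigma^{\complement}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Tropical Spectrahedra by Explicit Lifting}
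\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allamigeon, Gaubert, and Skomra proved that the image under the valuation of a generic nonarchimedean spectrahedron is cut out by the tropicalized principal minors of orders one and two. Their argument depends on a closedness theorem for tropicalizations of semialgebraic sets, which they derive from quantifier elimination in valued fields. We give a short elementary proof under the same hypotheses, in which every point is lifted by monomial substitutions followed by a convex combination. The proof applies to any ordered field with an order-compatible valuation onto the reals.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric $m\times m$ matrices $\bm Q^{(1)},\dots,\bm Q^{(n)}$ over an ordered field $\K$ determine the spectrahedron
\begin{equation}\label{eq:spectrahedron}
\bS\coloneqq\{\bm z\in\K^n_{\ge0}\colon \bm z_1\bm Q^{(1)}+\dots+\bm z_n\bm Q^{(n)}\succeq0\}\,,
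\end{equation}
where $\bm A\succeq0$ means that $\bm v^{\top}\bm A\bm v\ge0$ for all $\bm v\in\K^m$. When $\K$ is a field of real Puiseux series, one may record only the leading exponents of the coordinates of each point of $\bS$. The resulting set $\val(\bS)$ is a \emph{tropical spectrahedron}. This notion is due to Allamigeon, Gaubert, and Skomra~\cite{AGS}. Their main theorem describes $\val(\bS)$ by explicit piecewise linear conditions, under a regularity hypothesis that holds generically. This description underlies their reduction of generic nonarchimedean semidefinite feasibility problems to stochastic mean payoff games~\cite{AGSgames}.

\subsection*{Main results}
We give a new proof of that theorem, together with its formulation by minors (Theorem~\ref{th:main}, which combines \cite[Theorems~5.17 and~5.18]{AGS}).

The difficulty lies at the points where a tropical inequality is tight. If a point satisfies the tropical inequalities strictly, then all of its positive lifts satisfy the original inequalities. At a tight point, the leading coefficients matter and a suitable lift has to be found. In~\cite{AGS}, its existence is deduced from the theorem that the tropicalization of every semialgebraic set has closed strata. This theorem is proved by Denef--Pas quantifier elimination and an induction on the dimension.

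We write down a lift instead (Lemma~\ref{le:lift}). Starting from any positive lift $\bm u$, we choose an integer direction $\eta$ in which the tight inequalities become strict, and we replace $\bm u_k$ by $\bm u_k\bm\lambda^{\eta_k}$. The scalar $\bm\lambda$ is large enough to correct the leading coefficients. It has valuation zero, so the tropical point does not move.

This makes model theory, semialgebraic geometry, and polyhedral complexes unnecessary. We also treat all sign patterns at once, with no preliminary study of Metzler matrices, and we compare the two descriptions of $\val(\bS)$ by one inspection of dominant terms (Lemma~\ref{le:outer}). Finally, we check that the hypotheses hold generically by a perturbation argument that uses no hypergraphs (Theorem~\ref{th:generic}, which is \cite[Theorem~5.24]{AGS}).

\subsection*{Related work}
We keep two elementary ideas from~\cite{AGS}, and we include their proofs. The first is that a matrix is positive semidefinite when its $2\times2$ principal minor inequalities hold with a large enough constant factor and its diagonal is nonnegative \cite[Lemma~5.4]{AGS}; compare Yu's tropicalization of the semidefinite cone~\cite{Yu}. The second is to cancel the large off-diagonal entries by a convex combination of lifts with all possible signs \cite[Lemmas~5.14 and~5.16]{AGS}. The underlying convexity lemma comes from the work of Allamigeon, Benchimol, Gaubert, and Joswig on polyhedra~\cite{ABGJ}.

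Solving real polynomial inequalities along a monomial curve is a classical device, familiar from Viro's patchworking and from subtropical satisfiability checking~\cite{FOSV}. Our scalar $\bm\lambda$, equal to one plus a sum of ratios of terms, is adapted from a formula of Hong and Sturm~\cite{HS} for systems over $\R$. What we add is its use inside a single fiber of the valuation, where it replaces the closedness theorem.

Other approaches to tropicalizations of general semialgebraic or definable sets are due to Alessandrini~\cite{Ale}, to Jell, Scheiderer, and Yu~\cite{JSY}, and to Baldi and Telek~\cite{BT}. They rely on o-minimality or on real spectra. Descriptions by $2\times2$ minors were also obtained for real matrices with monomial entries in~\cite{BRST,BRSVY}. In that setting the feasible set is stable under coordinatewise products, and no cancellation occurs within an entry.

\subsection*{Consequences of the proof}
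The construction uses only field operations and comparisons, so $\K$ need not be real closed. The lifting lemma also gives directly the tropicalization of regular basic semialgebraic sets \cite[Corollary~4.8]{AGS}; see Corollary~\ref{co:basic}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lift} contains the lifting lemma. The main theorem is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. Genericity is the subject of Section~\ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered valued fields}
Put $\T\coloneqq\R\cup\{-\infty\}$ and $[n]\coloneqq\{1,\dots,n\}$. Throughout, $\K$ is an ordered field and $\val\colon\K\to\T$ is a surjective map that takes the value $-\infty$ exactly at $0$ and satisfies
\begin{gather*}
\val(\bm a\bm b)=\val(\bm a)+\val(\bm b)\,,\qquad
\val(\bm a+\bm b)\le\max(\val(\bm a),\val(\bm b))\,,\\
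0\le\bm a\le\bm b\implies\val(\bm a)\le\val(\bm b)\,.
\end{gather*}
This covers every real closed field with a convex valuation onto $\R$. The main example in~\cite{AGS} is the field of generalized real Puiseux series in a large parameter $t$, with $\val$ the leading exponent. The axioms have two standard consequences:
\begin{itemize}
\item if $\bm a,\bm b\ge0$, then $\val(\bm a+\bm b)=\max(\val(\bm a),\val(\bm b))$; in particular, positive integers have valuation $0$;
\item if $\val(\bm b)<\val(\bm a)$, then $\bm a+\bm b$ has the sign and the valuation of $\bm a$; in particular, an element of negative valuation is smaller than $1$.
\end{itemize}
We apply $\val$ to vectors coordinatewise. A \emph{lift} of $x\in\T^n$ is a vector $\bm z\in\K^n_{\ge0}$ with $\val(\bm z)=x$. If $x\in\R^n$, its lifts have positive coordinates.

\subsection{Tropical polynomials}
Objects over $\K$ are printed in bold, and their tropicalizations in ordinary type. The \emph{tropicalization} of a polynomial $\bm f=\sum_\alpha\bm c_\alpha X^\alpha$ with nonnegative coefficients is the function
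\[
f(x)\coloneqq\max_{\alpha}\bigl(\val(\bm c_\alpha)+\langle\alpha,x\rangle\bigr)\qquad(x\in\T^n)\,,
\]
with the convention $0\cdot(-\infty)=0$. It is identically $-\infty$ if $\bm f=0$. By the first property above,
\begin{equation}\label{eq:morphism}
\val(\bm f(\bm z))=f(\val(\bm z))\qquad\text{for all }\bm z\in\K^n_{\ge0}\,.
\end{equation}
Hence tropicalization turns products into sums. A \emph{term} of $\bm f$ is a summand $\bm c_\alpha X^\alpha$ with $\bm c_\alpha\ne0$. Its tropicalization is an affine function on $\R^n$, and we tropicalize quotients of terms in the same way. An arbitrary polynomial is written as $\bm P=\bm P^+-\bm P^-$, where $\bm P^+$ and $\bm P^-$ have nonnegative coefficients and no common monomial. Their tropicalizations are $P^+$ and $P^-$.

The \emph{support} of $x\in\T^n$ is $\{k\colon x_k\neq-\infty\}$. For a nonempty $I\subset[n]$, the points with support $I$ in a set $S\subset\T^n$ form a subset of $\R^I$, called a \emph{stratum} of $S$. A set $W\subset\R^I$ is \emph{regular} if $W=\cl(\inter(W))$.

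\section{Lifting solutions of tropical polynomial inequalities}\label{sec:lift}

\begin{lemma}\label{le:lift}
Let $\bm f_s,\bm g_s\in\K[X_1,\dots,X_n]$, $s\in[p]$, have nonnegative coefficients. Suppose that, for each $s$, no term of $\bm f_s$ has the same tropicalization as a term of $\bm g_s$. Let
\[
W\coloneqq\{x\in\R^n\colon f_s(x)\ge g_s(x)\text{ for all }s\}\,.
\]
Then every $x\in\cl(\inter(W))$ has a lift $\bm z$ such that $\bm f_s(\bm z)\ge\bm g_s(\bm z)$ for all $s$, with strict inequality unless $\bm f_s=\bm g_s=0$.
\end{lemma}

\begin{proof}
We discard the indices with $\bm g_s=0$, for which any lift will do.

The terms of the system tropicalize to finitely many affine functions. Take an open ball around $x$ so small that every strict inequality between two of these functions at $x$ persists throughout the ball. The ball meets $\inter(W)$ in a nonempty open set. By hypothesis, the points at which some term of $\bm f_s$ and some term of $\bm g_s$ have equal tropical values lie in finitely many hyperplanes. So we can choose $y\in W$ in the ball, outside these hyperplanes, with $y-x\in\Q^n$. Let $\eta\in\Z^n$ be a positive multiple of $y-x$.

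For each $s$ we have $f_s(y)\ge g_s(y)>-\infty$. Let $\bm a_s$ be a term of $\bm f_s$ attaining the maximum in $f_s(y)$, and let $N_s$ be the number of terms of $\bm g_s$. Consider the finite family of ratios
\[
\bm r=N_s\,\bm b/\bm a_s\,,\qquad\text{where $s$ varies and $\bm b$ is a term of $\bm g_s$}\,.
\]
It suffices to find a lift $\bm z$ of $x$ at which all these ratios are smaller than $1$. Indeed, summing over $\bm b$ then gives $\bm g_s(\bm z)<\bm a_s(\bm z)\le\bm f_s(\bm z)$.

Each ratio satisfies $r(y)<0$ by the choice of $y$, and therefore $r(x)\le0$ by the choice of the ball. Take any lift $\bm u$ of $x$ and set
\begin{equation}\label{eq:lift}
\bm\lambda\coloneqq1+\sum_{\bm r}\bm r(\bm u)\,,\qquad
\bm z_k\coloneqq\bm u_k\,\bm\lambda^{\eta_k}\quad(k\in[n])\,.
\end{equation}
Each $\bm r(\bm u)$ is positive and has valuation $r(x)\le0$. Thus $\bm\lambda\ge1$ and $\val(\bm\lambda)=0$, so $\bm z$ is a lift of $x$.

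Let $\bm r=\bm cX^\alpha$, with $\alpha\in\Z^n$, be one of the ratios. If $r(x)<0$, then $\bm r(\bm z)$ has negative valuation, so $\bm r(\bm z)<1$. If $r(x)=0$, then $\langle\alpha,y-x\rangle=r(y)<0$. The integer $\langle\alpha,\eta\rangle$ is then at most $-1$, and
\[
\bm r(\bm z)=\bm r(\bm u)\,\bm\lambda^{\langle\alpha,\eta\rangle}\le\bm r(\bm u)/\bm\lambda<1\,.\qedhere
\]
\end{proof}

The following consequence is not needed later.

\begin{corollary}\label{co:basic}
Let $\bm P_1,\dots,\bm P_p$ be nonzero polynomials, and suppose that $W\coloneqq\{x\in\R^n\colon P_s^+(x)\ge P_s^-(x)\text{ for all }s\}$ is regular. Let $\bm V\subset\K^n_{>0}$ be defined by imposing, for each $s$, one of the conditions $\bm P_s\ge0$ and $\bm P_s>0$. Then $\val(\bm V)=W$.
\end{corollary}

\begin{proof}
The inclusion $\val(\bm V)\subset W$ follows from~\eqref{eq:morphism} and the monotonicity of $\val$. The reverse inclusion is Lemma~\ref{le:lift} with $\bm f_s=\bm P_s^+$ and $\bm g_s=\bm P_s^-$.
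\end{proof}

\section{Tropical spectrahedra}

\subsection{Description by minors of orders one and two}\label{sec:statement}
Let $\bS$ be as in~\eqref{eq:spectrahedron}, and write $\bm Q\coloneqq\sum_kX_k\bm Q^{(k)}$ and $q^{(k)}_{ij}\coloneqq\val(\bm Q^{(k)}_{ij})$. Each entry $\bm Q_{ij}$ is a linear form. The associated functions
\[
Q^+_{ij}(x)=\max_{k\colon\bm Q^{(k)}_{ij}>0}\bigl(q^{(k)}_{ij}+x_k\bigr)\,,\qquad
Q^-_{ij}(x)=\max_{k\colon\bm Q^{(k)}_{ij}<0}\bigl(q^{(k)}_{ij}+x_k\bigr)
\]
depend only on the signs and valuations of the matrix entries. We consider three kinds of conditions on $x\in\T^n$:
\begin{align}
Q^+_{ii}(x)&\ge Q^-_{ii}(x)\,,\tag{T1}\label{T1}\\
Q^+_{ii}(x)+Q^+_{jj}(x)&\ge2\max_{k\in[n]}\bigl(q^{(k)}_{ij}+x_k\bigr)\,,\tag{T2}\label{T2}\\
Q^+_{ij}(x)&\mathrel{\Diamond_{ij}}Q^-_{ij}(x)\,,\qquad\text{where }\Diamond_{ij}\in\{\le,\ge\}\,.\tag{T3}\label{T3}
\end{align}
A \emph{pair} will mean an element $(i,j)\in[m]^2$ with $i<j$. If $\Sigma$ is a set of pairs, then $\Sc$ denotes the set of the remaining pairs.

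\begin{definition}[{\cite[Section~5.3]{AGS}}]
We define the following subsets of $\T^n$.
\begin{itemize}
\item The set $\cS$ consists of the points that satisfy \eqref{T1} for all $i$ and, for each pair $(i,j)$, either \eqref{T2} or $Q^+_{ij}(x)=Q^-_{ij}(x)$.
\item For a set of pairs $\Sigma$ and for $\Diamond\in\{\le,\ge\}^{\Sc}$, the set $\Ssd$ consists of the points that satisfy \eqref{T1} for all $i$, \eqref{T2} for all pairs in $\Sigma$, and \eqref{T3} for all pairs in $\Sc$.
\item The set $\Sform$ consists of the points that satisfy $P^+(x)\ge P^-(x)$ for every principal minor $\bm P$ of $\bm Q$ of order $1$ or $2$.
\end{itemize}
\end{definition}

\begin{assumption}\label{as:minors}
Whenever $i\ne j$, $\bm Q^{(k)}_{ii}>0$, and $\bm Q^{(k)}_{jj}>0$, we have $q^{(k)}_{ii}+q^{(k)}_{jj}\ne2q^{(k)}_{ij}$.
\end{assumption}

\begin{theorem}[Allamigeon, Gaubert, and Skomra]\label{th:main}
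If Assumption~\ref{as:minors} holds and all strata of all the sets $\Ssd$ are regular, then
\[
\val(\bS)=\Sform=\cS\,.
\]
\end{theorem}

Pencils with a constant term $\bm Q^{(0)}$ are covered as well. One attaches a variable $X_0$ to this term and takes the slice $x_0=0$, since a lift of a point of this slice can be divided by $\bm z_0$.

\subsection{Proof of the description}\label{sec:proof}
Recall that, over any ordered field, a binary form $\bm aV^2+2\bm cVV'+\bm bV'^2$ is nonnegative if and only if $\bm a,\bm b\ge0$ and $\bm a\bm b\ge\bm c^2$. We begin with the inclusions that require no hypothesis.

\begin{lemma}\label{le:outer}
The inclusions $\val(\bS)\subset\Sform\subset\cS$ always hold.
\end{lemma}

\begin{proof}
If $\bm z\in\bS$ and $\bm P$ is a principal minor of order at most $2$, then $\bm P^+(\bm z)\ge\bm P^-(\bm z)\ge0$. Taking valuations gives the first inclusion.

Let $x\in\Sform$. The minors of order $1$ give~\eqref{T1}. Suppose that for some pair $(i,j)$ condition \eqref{T2} fails and $Q^+_{ij}(x)\ne Q^-_{ij}(x)$. Then $\mu\coloneqq\max_k(q^{(k)}_{ij}+x_k)$ is finite, and the coefficients $\bm Q^{(k)}_{ij}$ whose index attains this maximum all have the same sign.

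Expand $\bm P=\bm Q_{ii}\bm Q_{jj}-\bm Q_{ij}^2$ without collecting, and give a summand $\bm cX_kX_l$ the weight $\val(\bm c)+x_k+x_l$. By~\eqref{T1}, the summands of $\bm Q_{ii}\bm Q_{jj}$ have weight at most $Q^+_{ii}(x)+Q^+_{jj}(x)<2\mu$. A summand $-\bm Q^{(k)}_{ij}\bm Q^{(l)}_{ij}X_kX_l$ has weight at most $2\mu$, with equality exactly when $k$ and $l$ both attain~$\mu$. So the largest weight is $2\mu$, and every summand of this weight has a negative coefficient. These summands cannot cancel when we collect. Hence $P^-(x)=2\mu>P^+(x)$, a contradiction.
\end{proof}

The next lemma is the convexity observation of~\cite{ABGJ} and \cite[Lemma~5.14]{AGS}.

\begin{lemma}\label{le:signs}
Let $\bm C\subset\K^n$ be convex, and let $\bm\ell_1,\dots,\bm\ell_p$ be linear forms. Suppose that for each $\Diamond\in\{\le,\ge\}^p$ some $\bm z\in\bm C$ satisfies $\bm\ell_s(\bm z)\mathrel{\Diamond_s}0$ for all $s$. Then the forms have a common zero in $\bm C$.
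\end{lemma}

\begin{proof}
For $p=0$, the hypothesis says that $\bm C$ is nonempty. For $p\ge1$, fix a sign pattern for the first $p-1$ forms, and take points of $\bm C$ realizing its two extensions. The segment between them contains a zero of $\bm\ell_p$, which still realizes the fixed pattern. We conclude by induction, applied to $\bm C\cap\{\bm\ell_p=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:outer}, it remains to lift a given $x\in\cS$ to a point of $\bS$. If $x$ has empty support, we take $0$. Otherwise, we set the variables outside the support of $x$ to zero and delete the corresponding matrices. This preserves Assumption~\ref{as:minors} and the strata indexed by that support. We may therefore suppose that $x\in\R^n$ and that all the sets $\Ssd\cap\R^n$ are regular.

Let $\Sigma$ be the set of pairs for which $x$ satisfies~\eqref{T2}. For the other pairs we have $Q^+_{ij}(x)=Q^-_{ij}(x)$, so $x\in\Ssd$ for every $\Diamond$. Let $\bm Q_\Sigma$ be obtained from $\bm Q$ by replacing the entries $(i,j)$ and $(j,i)$ with zero for all $(i,j)\in\Sc$, and put
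\[
\bm C\coloneqq\{\bm z\in\K^n_{>0}\colon\val(\bm z)=x\,,\ \bm Q_\Sigma(\bm z)\succeq0\}\,.
\]
This set is convex, because $\bm Q_\Sigma$ is linear and $\val$ is monotone on $\K_{>0}$. A common zero in $\bm C$ of the forms $\bm Q_{ij}$, $(i,j)\in\Sc$, satisfies $\bm Q(\bm z)=\bm Q_\Sigma(\bm z)\succeq0$, and is thus the required lift. By Lemma~\ref{le:signs}, it suffices to find, for each $\Diamond\in\{\le,\ge\}^{\Sc}$, a point $\bm z\in\bm C$ with $\bm Q_{ij}(\bm z)\mathrel{\Diamond_{ij}}0$ for all $(i,j)\in\Sc$.

Fix $\Diamond$ and consider the system
\begin{align}
\bm Q^+_{ii}&\ge m\,\bm Q^-_{ii}&&\text{for }i\in[m]\,,\tag{K1}\label{K1}\\
\bm Q^+_{ii}\,\bm Q^+_{jj}&\ge m^2n\sum_{k\in[n]}\bigl(\bm Q^{(k)}_{ij}X_k\bigr)^2&&\text{for }(i,j)\in\Sigma\,,\tag{K2}\label{K2}\\
\bm Q^+_{ij}&\mathrel{\Diamond_{ij}}\bm Q^-_{ij}&&\text{for }(i,j)\in\Sc\,.\tag{K3}\label{K3}
\end{align}
Since $\val(m)=\val(n)=0$, it tropicalizes to the system \eqref{T1}--\eqref{T3} that defines the regular set $\Ssd\cap\R^n$. The two sides of \eqref{K1} share no monomial, and neither do those of~\eqref{K3}. A monomial shared by the two sides of~\eqref{K2} is of the form $X_k^2$ with $\bm Q^{(k)}_{ii},\bm Q^{(k)}_{jj}>0$. Its two coefficients have valuations $q^{(k)}_{ii}+q^{(k)}_{jj}$ and $2q^{(k)}_{ij}$, which differ by Assumption~\ref{as:minors}. Lemma~\ref{le:lift} therefore provides a lift $\bm z$ of $x$ that satisfies \eqref{K1}--\eqref{K3}.

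By~\eqref{K3}, the values $\bm Q_{ij}(\bm z)$ have the required signs. To see that $\bm z\in\bm C$, put $\bm A\coloneqq\bm Q_\Sigma(\bm z)$ and $\bm d_i\coloneqq\bm Q^+_{ii}(\bm z)/m\ge0$. Then $\bm d_i\ge\bm Q^-_{ii}(\bm z)$ by~\eqref{K1}. Moreover, $\bm d_i\bm d_j\ge\bm A_{ij}^2$ for every pair. On $\Sigma$ this follows from~\eqref{K2} and the Cauchy--Schwarz inequality, and on $\Sc$ we have $\bm A_{ij}=0$. Hence, for every $\bm v\in\K^m$, all the summands in the identity
\[
\bm v^\top\bm A\bm v=\sum_{i}\bigl(\bm d_i-\bm Q^-_{ii}(\bm z)\bigr)\bm v_i^2+\sum_{i<j}\bigl(\bm d_i\bm v_i^2+2\bm A_{ij}\bm v_i\bm v_j+\bm d_j\bm v_j^2\bigr)
\]
are nonnegative. Thus $\bm A\succeq0$ and $\bm z\in\bm C$.
\end{proof}

\begin{remark}
The proof uses regularity only for the set $\Sigma$ determined by $x$. Suppose that the matrices are Metzler, in the sense that their off-diagonal entries are nonpositive. Then $Q^+_{ij}\equiv-\infty$ for $i\neq j$, so the equality $Q^+_{ij}(x)=Q^-_{ij}(x)$ implies~\eqref{T2}. Hence $\Sigma$ always contains every pair, and $\Ssd=\cS$. In this case, Assumption~\ref{as:minors} and the regularity of the strata of $\cS$ are enough, which recovers \cite[Theorem~5.13]{AGS}.
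\end{remark}

\begin{example}
The following variant of \cite[Example~5.20]{AGS} illustrates both steps of the construction. Over Puiseux series, let
\[
\bm Q=\begin{bmatrix}X_1&2X_2-3X_3\\2X_2-3X_3&X_1\end{bmatrix},\qquad\text{so that}\quad
\cS=\{x_1\ge\max(x_2,x_3)\}\cup\{x_2=x_3\}\,.
\]
At $x=(0,0,-1)$, condition \eqref{T2} is tight and the lift $(1,1,t^{-1})$ is not in $\bS$. Rescaling in the direction $\eta=(1,0,0)$ gives $(\lambda,1,t^{-1})$, which is in $\bS$ for every real $\lambda\ge2$. At $x=(0,1,1)$, condition \eqref{T2} fails. The off-diagonal entry takes the values $t$ and $-t$ at the lifts $(1,2t,t)$ and $(1,t,t)$, and their midpoint is in $\bS$.
\end{example}

\subsection{Genericity of the hypotheses}\label{sec:generic}
Let $d\coloneqq nm(m+1)/2$, and let $q\in\T^d$ be the vector of the valuations $q^{(k)}_{ij}$ with $i\le j$. We use one classical fact: a linear projection of a real polyhedral cone is a polyhedral cone (Fourier--Motzkin elimination, \cite[Section~12.2]{Sch}).

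\begin{theorem}[Allamigeon, Gaubert, and Skomra]\label{th:generic}
The hypotheses of Theorem~\ref{th:main} hold whenever $q$ avoids a certain finite union of hyperplanes in each stratum of $\T^d$. These hyperplanes depend only on $m$ and $n$.
\end{theorem}

\begin{proof}
Fix the signs of all the matrix entries, and regard $q$ as a point of $\R^D$, where $D$ indexes the nonzero entries with $i\le j$. Assumption~\ref{as:minors} can fail only on the hyperplanes $q^{(k)}_{ii}+q^{(k)}_{jj}=2q^{(k)}_{ij}$. Fix also $\Sigma$, $\Diamond$, and a support $I$, and let $W\subset\R^I$ be the corresponding stratum of $\Ssd$. There are finitely many such choices, so it suffices to show that $W$ is regular for $q$ outside finitely many hyperplanes.

Write each inequality defining $W$ in the form $\max(\cdots)\ge\max(\cdots)$, where the arguments are linear forms in $(x,q)\in\R^I\times\R^D$. Drop the inequalities whose right-hand side is empty. In each remaining one, select an argument on the left and require it to be at least every argument on the right. This gives a linear system $Ax\ge Bq$, with $A$ and $B$ independent of $q$. The set $W$ is the union of the solution sets of these finitely many systems.

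No coordinate of $q$ occurs both on a left-hand side and on a right-hand side. Indeed, positive diagonal entries occur only on the left. Negative diagonal entries and entries indexed by $\Sigma$ occur only on the right. An entry indexed by $\Sc$ occurs at most once, in~\eqref{T3}. Consequently, if $e\in\{0,1\}^D$ is the indicator vector of the coordinates occurring on the right, then every entry of $Be$ is $1$ or $2$.

For each system, the cone $\Gamma\coloneqq\{q'\in\R^D\colon Ax\ge Bq'\text{ for some }x\}$ is polyhedral, so its boundary lies in finitely many hyperplanes. Suppose that $q$ avoids them, and let $x$ satisfy $Ax\ge Bq$. Then $q$ is interior to $\Gamma$, so there exist $\varepsilon>0$ and $y$ such that $Ay\ge B(q+\varepsilon e)>Bq$ in every coordinate. For $0<\theta\le1$, the point $(1-\theta)x+\theta y$ satisfies the system strictly, and hence lies in $\inter(W)$. Thus $x\in\cl(\inter(W))$. Since $W$ is closed, it is regular.
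\end{proof}

\section{Concluding remarks}
The description of generic tropical spectrahedra requires lifting only those points that are limits of strict tropical solutions, and formula~\eqref{eq:lift} does this. We have not reproved the semilinearity and closedness theorems of~\cite{AGS} for arbitrary semialgebraic sets. Those results also apply to nongeneric spectrahedra, for which a direction $\eta$ need not exist. For a specific pencil, the hypergraph criterion of \cite[Lemma~5.21]{AGS} remains a way to verify the hypotheses of Theorem~\ref{th:main}.

\begin{thebibliography}{BRSVY25}

\bibitem[ABGJ15]{ABGJ}
X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig.
Tropicalizing the simplex algorithm.
\emph{SIAM J. Discrete Math.}, 29(2):751--795, 2015.

\bibitem[AGS16]{AGSgames}
X.~Allamigeon, S.~Gaubert, and M.~Skomra.
Solving generic nonarchimedean semidefinite programs using stochastic game algorithms.
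In \emph{Proceedings of ISSAC 2016}, pages 31--38. Full version: arXiv:1603.06916.

\bibitem[AGS20]{AGS}
X.~Allamigeon, S.~Gaubert, and M.~Skomra.
Tropical spectrahedra.
\emph{Discrete Comput. Geom.}, 63(3):507--548, 2020. arXiv:1610.06746. Statement numbers refer to the version dated February 18, 2020.

\bibitem[Ale13]{Ale}
D.~Alessandrini.
Logarithmic limit sets of real semi-algebraic sets.
\emph{Adv. Geom.}, 13(1):155--190, 2013.

\bibitem[BRST20]{BRST}
G.~Blekherman, A.~Raymond, M.~Singh, and R.~R. Thomas.
Tropicalization of graph profiles.
arXiv:2004.05207, 2020.

\bibitem[BRSVY25]{BRSVY}
G.~Blekherman, F.~Rinc\'on, R.~Sinn, C.~Vinzant, and J.~Yu.
Moments, sums of squares, and tropicalization.
\emph{J. Lond. Math. Soc.}, 112(4), 2025. arXiv:2203.06291.

\bibitem[BT26]{BT}
L.~Baldi and M.~L. Telek.
A note on o-minimal tropicalizations.
arXiv:2606.14523, 2026.

\bibitem[FOSV17]{FOSV}
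P.~Fontaine, M.~Ogawa, T.~Sturm, and X.~T. Vu.
Subtropical satisfiability.
arXiv:1706.09236, 2017.

\bibitem[HS18]{HS}
H.~Hong and T.~Sturm.
Positive solutions of systems of signed parametric polynomial inequalities.
arXiv:1804.09705, 2018.

\bibitem[JSY18]{JSY}
P.~Jell, C.~Scheiderer, and J.~Yu.
Real tropicalization and analytification of semialgebraic sets.
arXiv:1810.05132, 2018.

\bibitem[Sch86]{Sch}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Yu13]{Yu}
J.~Yu.
Tropicalizing the positive semidefinite cone.
arXiv:1309.6011, 2013.

\end{thebibliography}

\end{document}
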